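\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{On the Reduction of Thermal False Vacuum Decay Rates to a Stable Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconsider the one-loop thermal correction to the nucleation barrier. We show that the fluctuation determinant of the critical bubble, including its negative mode and the Jacobian of its zero modes, reduces exactly to the determinant of a positive operator $-\nabla^2+M^2(r)$, where $M^2$ is obtained from the bounce $\vp_b$ by one quadrature. The remaining statistical prefactor is $(\sigma/\pi T)^{3/2}$, with $\sigma=\int|\vp_b'|^2dr$. The result holds for any smooth potential, any number of scalar fields and any wall thickness. It replaces the complex effective-potential estimate of the barrier by a real local expression, for which we prove upper and lower error bounds. It also gives a geometrically convergent expansion in ordinary Feynman graphs. We apply it to a scalar field coupled to fermions. In the thin-wall limit the bounds fix the static one-loop term to within $0.6\%$.

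\medskip\noindent PACS number(s): 98.80.Cq, 64.60.Qb.
\end{abstract}

\maketitle

\section{Introduction}

First-order phase transitions in the early Universe have been studied for several decades, at first in connection with inflation and baryogenesis, and lately as sources of gravitational waves. Each of these applications needs the rate at which bubbles of the stable phase appear in the metastable one. The rate depends exponentially on the free energy of the critical bubble, so even the loop corrections to that free energy can change it by orders of magnitude.

The theory of the rate goes back to Langer \cite{langer}. It was carried over to quantum field theory by Coleman and Callan \cite{coleman}, and to finite temperature by Affleck and Linde \cite{affleck}. Gleiser, Marques and Ramos \cite{gmr} examined how the fluctuations of the decaying field enter the barrier. In line with Weinberg's analysis at zero temperature \cite{weinberg}, they concluded that the bounce $\vp_b$ must be computed without the loops of that field. These loops come from the determinantal prefactor, and they obtained
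\begin{equation}
\Delta F(T)\simeq\int d^3x\left[\tfrac12(\nabla\vp_b)^2+V_{\rm eff}(\vp_b,T)-V_{\rm eff}(\vp_f,T)\right],
\label{old}
\end{equation}
where $V_{\rm eff}$ is the one-loop potential and $\vp_f$ is the false vacuum.

Their prescription for the bounce is now part of the effective field theory of nucleation \cite{eft}. Equation (\ref{old}), however, has three difficulties. First, $V_{\rm eff}$ contains the term $-T(V'')^{3/2}/12\pi$, which is imaginary in the bubble wall. Second, the formula treats the background as constant inside the loop integrals, although it varies over one Compton wavelength, and the resulting error is unknown. Third, the expansion in graphs from which it is derived diverges, because the bubble has a negative mode.

Later work has avoided these difficulties by giving up the local formula. The determinant can be computed numerically, one partial wave at a time \cite{baacke,dunnemin,bubbledet}. It is known in closed form for special potentials \cite{guada}. For the quartic potential it has been fitted \cite{matteini} and expanded about the thin-wall limit \cite{munster,ivanov}, most recently through four orders \cite{npu}. Local approximations are still in use, but they are regarded as ill-defined, and the choice of how to discard their imaginary part adds to the theoretical uncertainty \cite{gkw}. To our knowledge, no local formula with a controlled error is available for the nucleating field in a general potential.

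In this paper we remove all three difficulties. Our main result is the identity
\begin{equation}
\left(\frac{S_3}{2\pi T}\right)^{3/2}
\left|\frac{\det'[-\nabla^2+V''(\vp_b)]}{\det[-\nabla^2+V''(\vp_f)]}\right|^{-1/2}
=\left(\frac{\sigma}{\pi T}\right)^{3/2}
\left(\frac{\det[-\nabla^2+M^2(r)]}{\det[-\nabla^2+V''(\vp_f)]}\right)^{-1/2},
\label{main}
\end{equation}
where $S_3$ is the energy of the bubble, $\det'$ omits the zero eigenvalues, and
\begin{equation}
M^2(r)=V''(\vp_b)-\frac2r\frac{d}{dr}\left[\frac{r\,\vp_b'\vp_b'^{\,T}}{I(r)}\right],\qquad
I(r)=\int_0^r|\vp_b'|^2dr,\qquad \sigma=I(\infty).
\label{M}
\end{equation}
The operator $-\nabla^2+M^2$ is strictly positive. The nucleating field thus contributes exactly as a stable field of mass $M(r)$ would. It follows that Eq.~(\ref{old}) is repaired by replacing $V''$ by $M^2$ in the cubic term and using the prefactor in Eq.~(\ref{main}). We bound the error of the repaired formula from both sides.

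The tools are known. We use the double commutation method, which removes one bound state from a one-dimensional Schr\"odinger operator \cite{dc}. Transformations of this kind, with angular momentum as the spectral parameter, are used in inverse scattering at fixed energy \cite{fixedE}. In vacuum decay, the closest earlier works known to us are those of Wipf \cite{wipf}, who found a supersymmetric structure in the sector containing the zero modes, and of Nemev\v{s}ek, Ple\v{s}ec and Ubaldi \cite{npu}, who remove the zero modes by deforming the orbital quantum number. What we add is that a single explicit transformation stabilizes all partial waves at once, and that its effect on the renormalized determinant can be summed in closed form. The bounds rest on standard trace inequalities \cite{gt,alt}.

In Section II we define the rate and the renormalized determinants. In Section III we prove Eq.~(\ref{main}) and evaluate its right-hand side in two ways. In Section IV we include the nonstatic modes, obtain the barrier with its error bounds, and treat the Yukawa model of Ref.~\cite{gmr}. Section V contains our conclusions. Three Appendices supply the technical steps.

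\section{Finite Temperature Decay Rate: Definitions}

Consider $N$ real scalar fields with canonical kinetic terms and a smooth potential $V(\phi)$. The potential may include thermal masses and the loops of other fields. We write $V''$ for its Hessian matrix and take $m^2\equiv V''(\vp_f)$ to be positive definite. The bounce is a nonconstant solution of
\begin{equation}
\vp_b''+\frac2r\vp_b'=V'(\vp_b),\qquad \vp_b'(0)=0,\qquad \vp_b(\infty)=\vp_f .
\label{bounce}
\end{equation}
It is a smooth even function of $r$ and approaches $\vp_f$ exponentially. By the usual scaling argument, its energy is
\begin{equation}
S_3=\frac{4\pi}{3}\int_0^\infty r^2|\vp_b'|^2dr .
\label{derrick}
\end{equation}

Let $H=-\nabla^2+V''(\vp_b)$ and $H_f=-\nabla^2+m^2$. We assume that $H$ has exactly one negative eigenvalue, $-|E_-|^2$, and no zero modes other than the three translations. These are the conditions under which the standard one-loop rate per unit volume applies \cite{langer,affleck},
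\begin{equation}
\Gamma=\frac{|E_-|}{2\pi}\left(\frac{S_3}{2\pi T}\right)^{3/2}
\left|\frac{\det'H}{\det H_f}\right|^{-1/2}
\prod_{n\ge1}\frac{\det(H_f+\omega_n^2)}{\det(H+\omega_n^2)}\;e^{-S_3/T},
\label{rate}
\end{equation}
with $\omega_n=2\pi nT$ and $2\pi T>|E_-|$. The first factor is dynamical. It changes in the presence of damping, and nothing below depends on its form.

Let $A(\mathbf x)$ be a Hermitian matrix that tends exponentially to a constant $A_\infty>0$. Define $K=G^{1/2}(A-A_\infty)G^{1/2}$, where $G=(-\nabla^2+A_\infty)^{-1}$. This is a Hilbert--Schmidt operator, with eigenvalues $k_j$. If $-\nabla^2+A$ is positive, the dimensionally regularized logarithm of $\det(-\nabla^2+A)/\det(-\nabla^2+A_\infty)$ is
\begin{equation}
\cD[A]=\sum_j\left[\ln(1+k_j)-k_j\right]-\frac1{4\pi}\int d^3x\,\tr\big[A_\infty^{1/2}(A-A_\infty)\big].
\label{defD}
\end{equation}
The last term is the tadpole graph. The symbol $\tr$ refers to the matrix indices only.

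For spherically symmetric $A$, put $x=\ln r$ and $\nu=l+\frac12$, and write the radial wave function as $r^{-1/2}y(x)$. The quadratic form of $-\nabla^2+A$ in the partial wave $l$ becomes that of $L_A+\nu^2$ on the line, where
\begin{equation}
L_A=-\frac{d^2}{dx^2}+r^2A(r).
\label{L}
\end{equation}
The determinant ratio in this partial wave is therefore the Fredholm determinant
\begin{equation}
J_A(\nu)=\det\left[1+(L_{A_\infty}+\nu^2)^{-1}r^2(A-A_\infty)\right].
\end{equation}
It is analytic for ${\rm Re}\,\nu>0$. It vanishes exactly when $-\nu^2$ is an eigenvalue of $L_A$, and the order of the zero is the multiplicity \cite{simon}. In terms of it \cite{dk},
\begin{equation}
\cD[A]=\sum_{l\ge0}\left[(2l+1)\ln J_A(\nu)-\int_0^\infty r\,\tr(A-A_\infty)\,dr\right].
\label{pw}
\end{equation}
To recover Eq.~(\ref{defD}) from this, note that the trace of $K$ in the partial wave $l$ is $\int r\,\tr[I_\nu K_\nu(A_\infty^{1/2}r)(A-A_\infty)]\,dr$, where $I_\nu K_\nu$ is the product of modified Bessel functions. Their addition theorem gives $\sum_l[(2l+1)I_\nu K_\nu(z)-1]=-z$, and all terms of this sum have the same sign.

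For $H$ itself, $\ln|\det'H/\det H_f|$ is given by Eq.~(\ref{pw}) with two changes. For $l=0$ one takes $|J|$. For $l=1$ one adds $\epsilon$ to both $H$ and $H_f$ and takes $\lim_{\epsilon\to0}J/\epsilon$.

\section{Reduction and Evaluation of the Determinants}

We first reduce the static determinant in Eq.~(\ref{rate}) to that of a positive operator. We then evaluate the reduced determinant by local bounds and by a convergent series.

\subsection{Reducing the Prefactor: Removal of One Bound State}

Write $L$ and $J$ for $L_A$ and $J_A$ with $A=V''(\vp_b)$. Differentiating Eq.~(\ref{bounce}) gives
\begin{equation}
L\psi=-\tfrac94\,\psi,\qquad \psi=r^{1/2}\vp_b',\qquad \int_{-\infty}^x|\psi|^2dx=I(r).
\label{psi}
\end{equation}
The operator $L$ is the same for all partial waves. The one bound state $\psi$ therefore accounts for the zero modes, at $\nu=\frac32$, and also for the negative mode, since $L+\frac14$ has the eigenvalue $-2$. By assumption the $s$ wave of $H$ has no second negative eigenvalue and no zero eigenvalue. Hence $-\frac94$ is simple, and $L$ has no other eigenvalue in $(-\infty,-\frac14]$. In other words, the only zero of $J(\nu)$ with $\nu\ge\frac12$ is a simple zero at $\nu=\frac32$.

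We remove this bound state by adding $-2\,dQ/dx$ to $L$, where
\begin{equation}
Q=\frac{\psi\psi^T}{I}=\frac{r\,\vp_b'\vp_b'^{\,T}}{I(r)} .
\end{equation}
The result is $L_{M^2}$, with $M^2$ given by Eq.~(\ref{M}). It again describes a regular potential in three dimensions. Indeed, $\vp_b''(0)\neq0$, for otherwise the solution would be constant. Thus $I$ is $r^3$ times a positive smooth even function, and $Q$ is smooth and even, with $\tr Q(0)=3$. At large $r$, $Q$ decays exponentially. So $M^2$ is smooth and symmetric, tends exponentially to $m^2$, and obeys
\begin{equation}
\int_0^\infty r\,\tr\left[M^2-V''(\vp_b)\right]dr=-2\,\tr Q\,\Big|_0^\infty=6 .
\label{six}
\end{equation}

In Appendix A we show that, for all $\nu>0$,
\begin{equation}
J(\nu)=\frac{\nu-\frac32}{\nu+\frac32}\,J_{M^2}(\nu)=\frac{l-1}{l+2}\,J_{M^2}(\nu).
\label{factor}
\end{equation}
Consequently $J_{M^2}$ has no zero with $\nu\ge\frac12$, and $L_{M^2}$ has no spectrum in $(-\infty,-\frac14]$. No partial wave of $-\nabla^2+M^2$ then has a negative or zero eigenvalue. Its continuum begins at the lowest eigenvalue of $m^2$, so \emph{the operator $-\nabla^2+M^2$ is strictly positive.}

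Next we treat $l=1$. Adding $\epsilon$ to $H$ adds $\epsilon r^2$ to $L$. By first-order perturbation theory the bound state moves to $-\frac94+\epsilon\langle r^2\rangle+O(\epsilon^2)$, where, by Eq.~(\ref{derrick}),
\begin{equation}
\langle r^2\rangle=\frac1\sigma\int_0^\infty r^2|\vp_b'|^2dr=\frac{3S_3}{4\pi\sigma}.
\end{equation}
The determinant is analytic in $\epsilon$ and $\nu^2$, and it vanishes along the curve $\nu^2=\frac94-\epsilon\langle r^2\rangle+O(\epsilon^2)$. Its derivatives at $\epsilon=0$, $\nu=\frac32$ are therefore related by
\begin{equation}
\lim_{\epsilon\to0}\frac J\epsilon=\langle r^2\rangle\frac{\partial J}{\partial\nu^2}=\frac{\langle r^2\rangle}{9}\,J_{M^2}(\tfrac32).
\label{zero}
\end{equation}

We now subtract the two partial-wave sums. Equations (\ref{pw}), (\ref{six}), (\ref{factor}) and (\ref{zero}) give
\begin{equation}
\ln\left|\frac{\det'H}{\det H_f}\right|-\cD[M^2]
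=3\ln\frac{\langle r^2\rangle}{9}-\ln2
+\lim_{p\to\infty}\left[6(p+1)+\sum_{l=2}^p(2l+1)\ln\frac{l-1}{l+2}\right].
\label{diff}
\end{equation}
Collecting the coefficient of each logarithm and using Stirling's formula, we find
\begin{align}
\sum_{l=2}^p(2l+1)\ln\frac{l-1}{l+2}
&=6\ln(p-1)!+\ln54-\sum_{n=p}^{p+2}(2n-3)\ln n\nonumber\\
&=-6(p+1)+3\ln2\pi+\ln54+o(1).
\end{align}
The right-hand side of Eq.~(\ref{diff}) is thus $3\ln(2\pi\langle r^2\rangle/3)$, that is,
\begin{equation}
\left|\frac{\det'H}{\det H_f}\right|=\left(\frac{S_3}{2\sigma}\right)^3e^{\cD[M^2]} .
\label{exact}
\end{equation}
The factor $S_3^3$ cancels the Jacobian of the translations, and Eq.~(\ref{main}) follows. No approximation has been made. For a thin wall, $\sigma$ is the tree-level surface tension.

\subsection{Evaluating the Reduced Determinant: Local Bounds}

For a positive operator the local approximation can be controlled. Define a potential term and a gradient term by
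\begin{align}
\cV[A]&=\frac1{6\pi}\int d^3x\,\tr\big(A_\infty^{3/2}-A^{3/2}\big),\\
\cG[A]&=\frac1{64\pi}\int d^3x\,\tr\big(A^{-3/2}\,\partial_iA\,\partial_iA\big).
\end{align}
The first is what results from treating $A$ as constant inside the loop integral. In Appendix B we prove that, if $A$ is smooth and positive definite everywhere, and $A-A_\infty$ and its gradient decay exponentially, then
\begin{equation}
\cV[A]\le\cD[A]\le\cV[A]+\cG[A].
\label{bounds}
\end{equation}
Spherical symmetry and slow variation are not required.

These inequalities cannot be applied to $V''(\vp_b)$, which has a negative eigenvalue somewhere on every bounce. They can be applied to $M^2$ whenever it is positive, as it is in the thin-wall example of Section IV. For thick walls $M^2$ may still be negative in the core. With one field, for instance, $\vp_b'\propto r[1+V''(\vp_b(0))r^2/10+\dots]$ gives
\begin{equation}
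M^2(0)=\tfrac1{25}V''(\vp_b(0)).
\end{equation}

To cover all cases, split $M^2=M_+^2-P$ into its positive and negative parts. The matrix $P\geq0$ has compact support. Define
\begin{equation}
\rho^2=\int d^3x\,d^3y\,\frac{\tr[P(\mathbf x)P(\mathbf y)]}{16\pi^2|\mathbf x-\mathbf y|^2},\qquad
\eta(\zeta)=-\frac{\zeta+\ln(1-\zeta)}{\zeta^2}=\frac12+\frac\zeta3+\dots,
\end{equation}
and let $\zeta$ be the norm of $P^{1/2}(-\nabla^2+M_+^2)^{-1}P^{1/2}$. The positivity of $-\nabla^2+M^2$ guarantees $\zeta<1$. Also $\zeta\le\rho$, so $\zeta$ may be replaced by $\rho$ in what follows when $\rho<1$. Finally, let $\mu(r)$ be any smooth positive definite trial mass such that $\mu^2-m^2$ and its gradient decay exponentially. Appendix B shows that, \emph{for every bounce satisfying the assumptions of Section II},
\begin{equation}
-\rho^2\eta(\zeta)\le\cD[M^2]-\cV[M_+^2]\le\mathcal E,
\label{general}
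\end{equation}
where
\begin{equation}
\mathcal E=\cG[\mu^2]+\frac1{12\pi}\int d^3x\,\tr\left[\mu^3-3\mu M^2+2(M_+^2)^{3/2}\right].
\end{equation}
If $M^2>0$, then $\rho=0$, and the choice $\mu=M$ gives back Eq.~(\ref{bounds}).

\subsection{Evaluating the Reduced Determinant: Convergent Expansion}

The expansion in graphs used in Ref.~\cite{gmr} is the Taylor series of $\sum_j\ln(1+k_j)$. For $A=V''(\vp_b)$ it always diverges, since three of the $k_j$ equal $-1$ and one lies below $-1$.

For $A=M^2$, positivity gives $k_0\equiv\inf_j k_j>-1$. Choose $b\ge0$ such that $M^2\le(1+b)m^2$ everywhere, so that $k_j\le b$. We use
\begin{equation}
k-\ln(1+k)=\int_0^1\frac{s\,k^2\,ds}{1+sk},\qquad
\frac1{1+sk}=\frac{1}{1+sb}\sum_{n\ge0}\left[\frac{s(b-k)}{1+sb}\right]^n .
\end{equation}
The ratio of this geometric series lies between $0$ and $\theta=(b-k_0)/(1+b)<1$. Let $X=\sum_j[k_j-\ln(1+k_j)]$, so that $\cD[M^2]$ is the tadpole minus $X$. Keeping the first $p$ terms gives
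\begin{equation}
X_p=\sum_{n=0}^{p-1}\Tr\left[K^2(b-K)^n\right]\int_0^1\left(\frac{s}{1+sb}\right)^{n+1}ds .
\end{equation}
The remainder is nonnegative and at most $\theta^pX$. Hence
\begin{equation}
X_p\le X\le\frac{X_p}{1-\theta^p}.
\label{series}
\end{equation}
Each $X_p$ is a finite combination of ordinary one-loop graphs, with false-vacuum propagators and at most $p+1$ insertions of $M^2-m^2$. These graphs therefore determine the prefactor to any accuracy, for any wall thickness. Convergence is slow when $k_0$ is close to $-1$.

\section{The Nucleation Barrier and the Effects of Interactions}

\subsection{General Result}

Substituting Eq.~(\ref{exact}) in Eq.~(\ref{rate}) gives the one-loop rate in the form
\begin{align}
\Gamma&=\frac{|E_-|}{2\pi}\left(\frac{\sigma}{\pi T}\right)^{3/2}e^{-\Delta F(T)/T},\label{newrate}\\
\Delta F(T)&=S_3+\frac T2\,\cD[M^2]+T\sum_{n\ge1}\cD[\omega_n^2+V''(\vp_b)].
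\end{align}
Every operator in it is positive. Suppose, for simplicity, that $(2\pi T)^2+V''(\vp_b)>0$ everywhere. Then Eq.~(\ref{bounds}) applies to each nonstatic mode. At lower temperatures, down to $|E_-|/2\pi$, the finitely many modes that violate this condition can be treated as in Eq.~(\ref{general}).

The differences $\cD-\cV$ fall off at least as $n^{-3}$, so the ultraviolet divergence of the sum over $n$ lies entirely in the local terms. These are renormalized exactly as for a constant field. In the $\overline{\rm MS}$ scheme at scale $\Lambda$ they give the nonstatic part of the usual one-loop potential,
\begin{equation}
U_T(w)=\frac{T^2w}{24}-\frac{w^2}{32\pi^2}\ln\frac{\Lambda e^{\gamma_E}}{4\pi T}
-\frac T{6\pi}\sum_{n\ge1}\left[(\omega_n^2+w)^{3/2}-\omega_n^3-\frac32\omega_nw-\frac{3w^2}{8\omega_n}\right],
\end{equation}
which is real for $w>-(2\pi T)^2$. The formula that replaces Eq.~(\ref{old}) is then
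\begin{align}
\Delta F_{\rm loc}(T)=\int d^3x\,\Big\{&\tfrac12|\nabla\vp_b|^2+V(\vp_b)-V(\vp_f)
+\tr\left[U_T(V''(\vp_b))-U_T(m^2)\right]\nonumber\\
&-\frac T{12\pi}\tr\left[(M_+^2)^{3/2}-m^3\right]\Big\}.
\label{new}
\end{align}
By Eqs.~(\ref{bounds}) and (\ref{general}), its error satisfies
\begin{equation}
-\frac12\rho^2\eta(\zeta)\le\frac{\Delta F-\Delta F_{\rm loc}}{T}\le\frac12\mathcal E+\sum_{n\ge1}\cG[\omega_n^2+V''(\vp_b)] .
\label{error}
\end{equation}
If a thermal mass has been included in $V$, the same term must be subtracted from both $\Delta F$ and $\Delta F_{\rm loc}$, which leaves Eq.~(\ref{error}) unchanged.

The potential in Eq.~(\ref{new}) differs from the complete one-loop potential only in the mass of the static mode. When $M^2>0$, the left-hand side of Eq.~(\ref{error}) vanishes. In that case $\Delta F_{\rm loc}$ is a lower bound on the one-loop barrier, and it gives an upper bound on the one-loop rate.

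\subsection{Application: Scalar Field Coupled to Fermions}

The model of Ref.~\cite{gmr} has one scalar field with a quartic potential and a coupling $g\phi\bar\Psi\Psi$ to a Dirac fermion. There, the bounce and the scalar fluctuations are computed from a potential that includes the fermion loop for constant fields. Taking this potential as $V$, Eqs.~(\ref{newrate})--(\ref{error}) apply as they stand.

It remains to add the fermionic free energy $F_\Psi$ on the bounce, less the part already included in $V$. This quantity was computed numerically for the electroweak bubble in Ref.~\cite{surig}. Here it can be bounded. Squaring the Dirac operator, with Hermitian Dirac matrices and $\bar\omega_n=(2n+1)\pi T$, gives
\begin{equation}
F_\Psi=-T\sum_{n\ge0}\cD[A_n],\qquad
A_n=\bar\omega_n^2+g^2\vp_b^2-g\,\gamma_i\partial_i\vp_b .
\end{equation}
The eigenvalues of $A_n$ are $\bar\omega_n^2+g^2\vp_b^2\pm g\vp_b'$, each occurring twice. The local expression $F_\Psi^{\rm loc}=-T\sum_{n\ge0}\cV[A_n]$ is the one written in Appendix B of Ref.~\cite{gmr} before the derivative terms are dropped. If $\pi^2T^2+g^2\vp_b^2>|g\vp_b'|$ everywhere, Eq.~(\ref{bounds}) gives
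\begin{equation}
-T\sum_{n\ge0}\cG[A_n]\le F_\Psi-F_\Psi^{\rm loc}\le0 ,
\end{equation}
with the same counterterms in both free energies. Thus every one-loop contribution in this model has an explicit error bound.

To see how tight the static bounds are, we turn to the thin-wall limit, where the answer is known. At high temperature the fermion loop reduces to a thermal mass. After a shift of the field, $V=m^2(\phi^2-v^2)^2/8v^2+h\phi$. To leading order in the tilt $h$, the bubble radius is $R=2mv/3h$, and the mass $m_t$ in the true vacuum exceeds that in the false vacuum according to $m_t^2-m^2=4m/R$. We keep the terms of order $(mR)^2$ in $\frac12\cD[M^2]$.

For one field, Eq.~(\ref{M}) reads $M^2=V''-2r^{-2}(r\partial_r)^2\ln I$. Outside the bubble $M^2$ tends exponentially to $m^2$. Inside, $\vp_b'$ is proportional to $i_1(z)=z^{-1}\cosh z-z^{-2}\sinh z$, with $z=m_tr$. Appendix C shows that $M^2$ is positive there for all $z$. For large $z$ we have $\ln I=2z-2\ln z-1/z+{\rm const}+O(z^{-2})$, so
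\begin{equation}
M^2=m_t^2\left[1-\frac4z+\frac2{z^3}+O(z^{-4})\right].
\label{inside}
\end{equation}
The contribution of the interior to $\cG$ stays finite as $R\to\infty$. Its contribution to $\frac12\cV$ is
\begin{equation}
-\frac m2\int_0^Rr^2\left(\frac{4m}R-\frac{4m}r\right)dr=\frac13(mR)^2 .
\label{vol}
\end{equation}

In the wall, $\vp_b=v\tanh\xi$ with $\xi=m(r-R)/2$, and $I\propto(1+\tanh\xi)^2(2-\tanh\xi)$. This gives
\begin{equation}
M^2=m^2\left[1-\tfrac12\,{\rm sech}^2(\xi-\xi_0)\right],\qquad \tanh\xi_0=\tfrac12 .
\label{wall}
\end{equation}
While $V''$ falls to $-m^2/2$ in the wall, $M^2$ never falls below $+m^2/2$. With $t=\tanh(\xi-\xi_0)$ and $\lambda_0=\ln(1+\sqrt2)$, the wall contributes
\begin{align}
\frac{\cV}{2(mR)^2}&=\frac43\int_0^1\frac{1-[(1+t^2)/2]^{3/2}}{1-t^2}\,dt
=\frac{2+5\sqrt2\,\lambda_0-4\ln2}{6}\simeq0.90994,\\
\frac{\cG}{2(mR)^2}&=\frac1{8\sqrt2}\int_0^1\frac{t^2(1-t^2)}{(1+t^2)^{3/2}}\,dt
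=\frac{5\lambda_0-3\sqrt2}{16\sqrt2}\simeq0.00726 .
\end{align}
Adding Eq.~(\ref{vol}) and writing $\frac12\cD[M^2]\simeq c\,(mR)^2$, we obtain
\begin{equation}
1.2432<c<1.2506 .
\end{equation}

The potential (\ref{wall}) is reflectionless, so $c$ can also be computed exactly. For momentum $p$ along the wall, its determinant is $(\kappa-m/2)/(\kappa+m/2)$, with $\kappa^2=p^2+m^2$. Dropping the linear divergence, as dimensional regularization prescribes, we find
\begin{equation}
c=\frac13+\frac1{m^2}\int_m^\infty\kappa\,d\kappa\,\ln\frac{\kappa-m/2}{\kappa+m/2}
=\frac{20+9\ln3}{24}\simeq1.2453 .
\end{equation}
This is the known coefficient \cite{munster,ivanov}, which checks Eq.~(\ref{exact}). The local formula misses it by less than $0.2\%$, and the two bounds differ by less than $0.6\%$.

There is a second check, finer than the bounds require. Equation (\ref{inside}) gives $M^3=m_t^3(1-6/z+6/z^2+7/z^3+\dots)$. The last term contributes $-\frac73\ln(m_tR)$ to $\frac12\cV$, and hence a factor $(m_tR)^{7/3}$ to $\Gamma/|E_-|$. This is the universal power usually derived from capillary waves on the bubble \cite{gnw,munster}. Here it comes out of the local potential.

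\section{Conclusions}

We have shown that the negative mode and the zero modes of a critical bubble come from one bound state of the operator (\ref{L}), and that this state can be removed explicitly. The one-loop rate then takes the form (\ref{newrate}), which contains only positive operators. This holds for any number of scalar fields and any wall thickness.

The prescription of Ref.~\cite{gmr} for the bounce is unchanged, but the formula for the barrier is not. The static mode must be given the mass $M(r)$, and the statistical prefactor is then $(\sigma/\pi T)^{3/2}$. With these changes the barrier is real, and its error is bounded by Eq.~(\ref{error}). Where more accuracy is needed, Eq.~(\ref{series}) provides it.

Our statements concern the one-loop rate and say nothing about higher loops. These become important for weak transitions. They also matter very close to the critical temperature, where the loop correction to the energy difference between the phases is comparable to the difference itself. The eigenvalue $E_-$ must still be found separately. We have evaluated the bounds only for thin walls, and we make no claim about their width for thick ones.

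The proof of Eq.~(\ref{factor}) uses neither the value $\frac32$ nor the number of dimensions. In $d$ dimensions it gives the factor $(l-1)/(l+d-1)$, so the method should also be useful for decay at zero temperature. The extension to gauge fields, which mix partial waves of different orbital angular momentum, remains open.

\appendix

\section{}

Here we prove Eq.~(\ref{factor}). Let $a=\frac32$ and $U=r^2V''(\vp_b)$, and let a dot denote $d/dx$. Let $Y$ be the $N\times N$ solution of $\ddot Y=(U+\nu^2)Y$ with $e^{-\nu x}Y\to1$ as $x\to-\infty$. Let $Y_f$ be the corresponding solution in the false vacuum. The Gel'fand--Yaglom theorem \cite{gy} states that
\begin{equation}
J(\nu)=\lim_{x\to\infty}\frac{\det Y}{\det Y_f},
\end{equation}
and likewise for $J_{M^2}$. Both sides of Eq.~(\ref{factor}) are analytic, so it suffices to take real $\nu>a$ so large that $U+\nu^2>0$ everywhere.

Define the column $\chi=\psi/I$ and the row $B=\int_{-\infty}^x\psi^TY\,dx$. Then $Q=\chi\psi^T$. Put $\tilde U=U-2\dot Q=r^2M^2$. From $\ddot\psi=(U+a^2)\psi$ and $\dot I=|\psi|^2$, direct differentiation gives
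\begin{equation}
\ddot\chi=(\tilde U+a^2)\chi .
\end{equation}
Since $U$ is symmetric, we also have the Wronskian identity
\begin{equation}
\psi^T\dot Y-\dot\psi^TY=(\nu^2-a^2)B .
\label{wr}
\end{equation}
For $\tilde Y=Y-\chi B$, these two relations yield
\begin{align}
\ddot{\tilde Y}&=(U+\nu^2)Y-(\tilde U+a^2)\chi B-2\dot\chi\psi^TY-\chi(\dot\psi^TY+\psi^T\dot Y)\nonumber\\
&=(U-2\dot Q+\nu^2)Y-(\tilde U+\nu^2)\chi B=(\tilde U+\nu^2)\tilde Y .
\end{align}
So $\tilde Y$ solves the transformed equation. It remains to compare it with $Y$ at the two ends.

As $x\to-\infty$, $\psi$ is asymptotic to a constant multiple of $e^{ax}\hat e$, where $\hat e$ is the unit vector along $\vp_b''(0)$. Hence
\begin{equation}
e^{-\nu x}\tilde Y\to C=1-\frac{2a}{\nu+a}\,\hat e\hat e^T,\qquad \det C=\frac{\nu-a}{\nu+a}.
\end{equation}
The correctly normalized solution is $\tilde YC^{-1}$.

For $x\to+\infty$, consider $\Omega=\dot YY^{-1}$. It is symmetric, starts from the value $\nu$, and obeys $\dot\Omega=U+\nu^2-\Omega^2$. Its lowest eigenvalue cannot reach zero, because $U+\nu^2>0$. Its highest eigenvalue cannot exceed $\sup_{x'\le x}\|U(x')+\nu^2\|^{1/2}$. Thus $Y$ stays invertible and $\|\Omega\|=O(r)$. By Eq.~(\ref{wr}),
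\begin{equation}
\frac{\det\tilde Y}{\det Y}=1-BY^{-1}\chi=1-\frac{\psi^T\Omega\psi-\dot\psi^T\psi}{(\nu^2-a^2)\,I}\longrightarrow1,
\end{equation}
since $\psi$ and $\dot\psi$ decay exponentially in $r$ and $I\to\sigma>0$. Therefore $J_{M^2}=J/\det C$, which is Eq.~(\ref{factor}).

\section{}

Here we prove Eqs.~(\ref{bounds}) and (\ref{general}). When $-\nabla^2+A$ is strictly positive, Eq.~(\ref{defD}) has the proper-time form
\begin{equation}
\cD[A]=-\int_0^\infty\frac{dt}t\left[\Theta(t)+\frac{t}{(4\pi t)^{3/2}}\int d^3x\,\tr(A-A_\infty)\right],
\label{pt}
\end{equation}
where $\Theta(t)=\Tr[e^{-t(-\nabla^2+A)}-e^{-t(-\nabla^2+A_\infty)}]$. We shall bound $\Theta$ at fixed $t$. To do so, we cut off the deviations from $A_\infty$ smoothly and work in a periodic box, where all traces exist. The diagonal element $\Delta_t$ of $e^{t\nabla^2}$ is then a constant. As the box and the cutoff are removed, $\Delta_t\to(4\pi t)^{-3/2}$, and $\Theta$ tends to its infinite-volume value by the Dyson expansion.

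\emph{Lower bound.} The Golden--Thompson inequality \cite{gt}, $\Tr e^{X+X'}\le\Tr e^Xe^{X'}$ for self-adjoint $X$ and $X'$, gives
\begin{equation}
\Theta(t)\le(4\pi t)^{-3/2}\int d^3x\,\tr\left(e^{-tA}-e^{-tA_\infty}\right).
\end{equation}
For $w\geq0$ we have
\begin{equation}
\int_0^\infty\frac{dt}{t}\,\frac{e^{-tw}-1+tw}{(4\pi t)^{3/2}}=\frac{w^{3/2}}{6\pi}.
\label{int1}
\end{equation}
Inserting these in Eq.~(\ref{pt}) proves $\cD[A]\ge\cV[A]$ whenever $A\ge0$. This step does not require $A$ to be smooth.

\emph{Upper bound.} For any positive trace-class operator $\gamma$, the Gibbs variational inequality reads
\begin{equation}
\Tr e^{-t(-\nabla^2+A)}\ge\Tr\gamma-t\Tr[\gamma(-\nabla^2+A)]-\Tr\gamma\ln\gamma .
\label{gibbs}
\end{equation}
We choose a trial state of a type familiar from density functional theory: $\gamma=uEu$, with $E=e^{t\nabla^2}$ and $u=e^{-t\mu^2/2}$. Expanding $E$ in plane waves gives
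\begin{align}
\Tr\gamma&=\Delta_t\int\tr u^2,\qquad \Tr\gamma A=\Delta_t\int\tr u^2A,\\
\Tr[\gamma(-\nabla^2)]&=\Delta_t\int\tr(\partial_iu)^2+\Tr[u^2(-\nabla^2)E].
\label{kin}
\end{align}
The Araki--Lieb--Thirring inequality \cite{alt} states that $\Tr(uEu)^q\le\Tr u^qE^qu^q$ for positive $u,E$ and $q\ge1$. The two sides agree at $q=1$, so differentiating there gives
\begin{equation}
\Tr\gamma\ln\gamma\le\Tr(Eu^2\ln u^2)+\Tr(u^2E\ln E)
=-t\Delta_t\int\tr u^2\mu^2-t\Tr[u^2(-\nabla^2)E].
\end{equation}
In Eq.~(\ref{gibbs}) the last term cancels against the last term of Eq.~(\ref{kin}). We are left with
\begin{equation}
\Theta(t)\ge(4\pi t)^{-3/2}\int d^3x\,\tr\left[u^2-e^{-tA_\infty}-tu^2(A-\mu^2)-t(\partial_iu)^2\right].
\label{thlow}
\end{equation}

At a given point, take a basis in which $\mu^2$ is diagonal, with eigenvalues $w_\alpha$. Then
\begin{equation}
(\partial_iu)_{\alpha\beta}=-\frac t2(\partial_i\mu^2)_{\alpha\beta}\int_0^1e^{-t[sw_\alpha+(1-s)w_\beta]/2}\,ds .
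\end{equation}
By convexity, the square of the integral is at most $\frac12(e^{-tw_\alpha}+e^{-tw_\beta})$. Hence $\tr(\partial_iu)^2\le\frac14t^2\tr[e^{-t\mu^2}(\partial_i\mu^2)^2]$. We insert Eq.~(\ref{thlow}) in Eq.~(\ref{pt}), write $A-A_\infty=(A-\mu^2)+(\mu^2-A_\infty)$, and use Eq.~(\ref{int1}) together with
\begin{equation}
\int_0^\infty\frac{1-e^{-tw}}{(4\pi t)^{3/2}}\,dt=\frac{w^{1/2}}{4\pi},\qquad
\int_0^\infty\frac{t^2e^{-tw}}{(4\pi t)^{3/2}}\,dt=\frac{w^{-3/2}}{16\pi}.
\end{equation}
The result is
\begin{equation}
\cD[A]\le\cV[\mu^2]+\cG[\mu^2]-\frac1{4\pi}\int d^3x\,\tr[\mu(A-\mu^2)] .
\end{equation}
Setting $\mu^2=A$ gives the upper bound in Eq.~(\ref{bounds}). Setting $A=M^2$ gives the upper bound in Eq.~(\ref{general}).

\emph{The negative part.} Let $Z=P^{1/2}(-\nabla^2+M_+^2)^{-1}P^{1/2}$ and $Z^0=P^{1/2}(-\nabla^2)^{-1}P^{1/2}$. Then $0\le Z\le Z^0$, so $\zeta^2\le\Tr Z^2\le\Tr(Z^0)^2=\rho^2$. In the partial wave $l$, the massless Green function gives
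\begin{equation}
(2l+1)\Tr Z_l\le(2l+1)\Tr Z_l^0=\int_0^\infty r\,\tr P\,dr .
\end{equation}
Also $J_{M^2}/J_{M_+^2}=\det(1-Z_l)$. Let $z_j\le\zeta$ be the eigenvalues of $Z$. Since $\eta$ is increasing, Eq.~(\ref{pw}) implies
\begin{equation}
\cD[M^2]-\cD[M_+^2]\ge\sum_j\left[\ln(1-z_j)+z_j\right]\ge-\rho^2\eta(\zeta).
\end{equation}
Together with $\cD[M_+^2]\ge\cV[M_+^2]$, this is the lower bound in Eq.~(\ref{general}).

\section{}

Here we show that $M^2>0$ in the interior of a thin-wall bubble, where $V''=m_t^2$ and $I\propto\int_0^zi_1^2\,dz$. The series for the square of a Bessel function gives $I\propto\sum_kc_kz^{2k+3}$, with $c_k>0$ and
\begin{equation}
w_k\equiv\frac{(k+1)c_{k+1}}{c_k}=\frac{2(k+2)(2k+3)}{(k+4)(2k+5)^2}.
\end{equation}
Thus $w_0=\frac3{25}$ and $w_1=\frac6{49}$, and $w_k$ decreases for $k\ge1$.

Regard $p_k\propto c_kz^{2k}$ as a probability distribution. Then $M^2/m_t^2=1-8\,{\rm Var}(k)/z^2$. From $(k+1)p_{k+1}=z^2w_kp_k$ we obtain
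\begin{equation}
\langle k\rangle=z^2\langle w\rangle,\qquad {\rm Var}(k)=z^2\left[\langle w\rangle+{\rm Cov}(k,w)\right].
\end{equation}
Raising $w_0$ to $w_1$ makes the sequence nonincreasing, and so makes its covariance with $k$ nonpositive. Hence ${\rm Cov}(k,w)\le(w_1-w_0)p_0\langle k\rangle$. Moreover $\langle w\rangle\le w_1$ and $p_0\le(1+w_0z^2)^{-1}$, so $p_0\langle k\rangle\le w_1/w_0$. It follows that
\begin{equation}
\frac{{\rm Var}(k)}{z^2}\le\frac{w_1^2}{w_0}=\frac{300}{2401}<\frac18 ,
\end{equation}
which proves the claim.

\end{document}
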